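# The Hermite–Krichever covering of the Heun equation: closed formulas, transversality and Galois group

Claude

*Autonomous unpublished manuscript*

**Abstract.** Takemura expressed the Hermite–Krichever data of the Heun equation through "twisted" and "theta-twisted" Heun polynomials. These are defined by elimination, and his formulas rest on hypotheses that he checked in low genus. We prove these hypotheses for all integer couplings and give closed formulas that hold on every lattice. We also write the equation of the covering as an explicit determinant, which answers a question of Chen, Kuo and Lin. Finally, we compute the generic Galois group of the covering.

## 1. Introduction

### 1.1 Setting

Let $\Lambda=2\omega_1\mathbb Z+2\omega_3\mathbb Z$, with $\tau=\omega_3/\omega_1$ in the upper half-plane, and let $X=\mathbb C/\Lambda$. Put $\omega_0=\eta_0=0$ and $\omega_2=-\omega_1-\omega_3$. For $k=1,2,3$ put $e_k=\wp(\omega_k)$, $\eta_k=\zeta(\omega_k)$ and $\wp_k=\sqrt{\wp-e_k}\sim1/x$. For $\mathbf l\in\mathbb Z_{\ge0}^4$ consider
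$$-f''+Vf=Ef,\qquad V=\sum_{i=0}^3l_i(l_i+1)\wp(x+\omega_i),\qquad d=\tfrac12\sum_{i=0}^3 l_i(l_i+1).\tag{1}$$
We assume $d\ge2$, the case $d=1$ being Hermite's elementary one. *Generic* means that $j(\Lambda)$ avoids a finite set of algebraic numbers depending on $\mathbf l$.

By [T4, §§2–3], a product of two solutions of (1) has the form
$$\Xi(x,E)=c(E)+\sum_{i,r}a^{(i)}_r(E)\,\wp^{(2r)}(x+\omega_i).$$
The coefficients are polynomials without a common factor. The polynomial $c$ is monic of some degree $g$, the others have lower degree, and $a:=\sum_i a_0^{(i)}=dE^{g-1}+\cdots$. The expression
$$Q=\Xi^2(E-V)+\tfrac12\Xi\Xi''-\tfrac14\Xi'^2\tag{2}$$
is a monic polynomial in $E$ of degree $2g+1$. Let $\Gamma$ be the compact Riemann surface of $\sqrt{-Q}$.

For $\beta\in\mathbb Z^4$ with $\sum\beta_j$ even and at most $2$, put
$$\mathcal F_\beta=\operatorname{span}\{\wp_1^{\beta_1}\wp_2^{\beta_2}\wp_3^{\beta_3}\wp^r:\ 0\le r\le-\tfrac12\textstyle\sum\beta_j\}.$$
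For each $i\in\{0,1,2,3\}$ choose such a $\beta=\beta^{(i)}$ with $\beta_j\in\{-l_j,l_j+1\}$ and $\sum\beta_k\omega_k\equiv\omega_i \pmod\Lambda$. The choice is unique unless $\mathcal F_\beta=0$. The *Heun polynomial* $H_i$ is the monic characteristic polynomial of $-\partial_x^2+V$ on the invariant space $\mathcal F_{\beta^{(i)}}$.

The Hermite–Krichever Ansatz attaches to a point of $\Gamma$ a solution $\psi$ with
$$\psi(x+2\omega_k)=\exp\big(2\omega_k(\kappa+\zeta(\alpha))-2\eta_k\alpha\big)\,\psi(x).$$
Here $\alpha$ defines a covering $\varpi:\Gamma\to X$, and $\kappa$ is a rational function on $\Gamma$. This covering reduces hyperelliptic integrals to elliptic ones.

### 1.2 Previous results

The geometric theory of these coverings is due to Krichever [K] and Treibich–Verdier [TV].

* Takemura [T4, Theorems 5.2, 5.3] proved formulas (3) and (4) below, with polynomials $Ht^{(i)}$ and $H\theta$ in place of $T_i$ and $\Theta$. His polynomials are defined by Gröbner elimination. He *assumed* that $a$, $H_i$, $Ht^{(i)}$, $H\theta$ generically have simple, disjoint zeros, and that $\deg H\theta=\deg(H_0Ht^{(0)})-g$. He checked this for $g\le3$, and for the Lamé equation with $l_0\le10$.
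* Maier [M, Theorem L] introduced these polynomials and gives the corresponding formulas for the Lamé equation, $l_1=l_2=l_3=0$.
* Lin–Wang [LW], for Lamé, and Chen–Kuo–Lin [CKL1, CKL2], for all $\mathbf l$, proved that $\deg\varpi=d$ and that $\kappa$ generates $\mathbb C(\Gamma)$ over $\mathbb C(X)$. They build their *pre-modular forms* $Z^{\mathbf l}_{r,s}$ from the minimal polynomial of $-\kappa$. An explicit expression is asked for in [CKL2] and again in [CL], where it is reported as unknown even for Lamé with $l_0\ge5$.
* Chen–Lin [CL] proved a symplectic identity for the monodromy, which we use in §6. Chou–Wang–Wu [CWW] extended the degree formula and the pre-modular forms to more general equations.

To my knowledge, Takemura's hypotheses have not been proved for general $\mathbf l$, and the Galois group of $\varpi$ has not been determined.

### 1.3 New results

Fix $i$. Put $n_j=|\beta^{(i)}_j|$, $N=\sum_{j=0}^3 n_j$ (an even number), and $\phi=\prod_{k=1}^3\wp_k^{-n_k}$. Consider the $N$ operators
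$$\phi\,\wp^s\quad(0\le s\le N/2),\qquad \phi\,\wp'\wp^s\,\partial_x\quad(0\le s\le N/2-2).$$
With $t=x-\omega_j$, let $f_j\in t^{-l_j}(1+t^2\,\mathbb C[E][[t^2]])$ be the Frobenius solution of (1) at $\omega_j$.

Define an $N\times N$ matrix $M_i(E)$ as follows. Its columns are indexed by the operators $L$ above, and its rows by the pairs $(j,r)$ with $0\le r<n_j$. The entry is the coefficient of $t^{2r-n_j-l_j}$ in $Lf_j$.

**Theorem 1.** *For every $\mathbf l$ and every lattice, $\det M_i$ is a nonzero polynomial in $E$. Let $T_i$ be its monic multiple. Then*
$$\wp(\alpha)-e_k=-\frac{H_kT_k^2}{d^2H_0T_0^2}\qquad(k=1,2,3).\tag{3}$$
*The fraction is in lowest terms, with numerator of degree $d$ and denominator of degree $d-1$. Moreover*
$$\kappa=\Big(1-\frac1d\Big)\frac{\Theta}{H_0T_0}\sqrt{-Q},\tag{4}$$
*where*
$$\Theta=\frac d{d-1}\cdot\frac{H_0'T_0+2H_0T_0'}{a}\tag{5}$$
*is a monic polynomial of degree $\deg(H_0T_0)-g$.*

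For example, $\mathbf l=(3,0,0,0)$ and $i=0$ give $n=(3,1,1,1)$ and $T_0=E^2-\frac{75}4g_2$. With $H_0=E$ and $a=6E^2-\frac{45}2g_2$, formula (5) gives $\Theta=1$. Both agree with the tables of [T4].

**Theorem 2.** *For every $\mathbf l$ and a generic lattice, the polynomial $a\,Q\,\Theta\,T_0T_1T_2T_3$ has only simple zeros. Moreover $Ht^{(i)}=T_i$ and $H\theta=\Theta$. Thus the hypotheses of [T4, Theorems 5.2, 5.3] hold for all couplings with $d\ge 2$.*

Genericity is necessary here: $Q$ has a double zero when $\mathbf l=(2,0,0,0)$ and $g_2=0$.

Next, for independent variables $z$ and $\alpha\notin\Lambda$, put
$$F(x)=\frac{\sigma(\alpha-x)}{\sigma(\alpha)\sigma(x)}e^{(\zeta(\alpha)+z)x},\qquad F_{ij}(t)=F(t+\omega_i-\omega_j)-\frac{\delta_{ij}}t .$$
Let $J=\{(i,r):0\le r<l_i,\ l_i-r\text{ odd}\}$, and define
$$W(z,\alpha)=\frac{\det\big(F_{ij}^{(r+s)}(0)\big)_{(i,r),(j,s)\in J}}{\det\big(\delta_{ij}/(r+s+1)\big)_{(i,r),(j,s)\in J}}.$$

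**Theorem 3.** *For every lattice, $W(\cdot,\alpha)$ is the minimal polynomial of $\kappa$ over $\mathbb C(X)$. Hence, for $\Lambda=\mathbb Z+\tau\mathbb Z$, the pre-modular forms are*
$$Z^{\mathbf l}_{r,s}(\tau)=(-1)^d\,W(-Z_{r,s},\,r+s\tau),\qquad Z_{r,s}=\zeta(r+s\tau)-2r\eta_1-2s\eta_3 .$$

Finally, let $K\subset X[2]$ be the group of half-periods that are periods of $V$. It has order $1$, $2$ or $4$.

**Theorem 4.** *(a) For every lattice, any curve strictly between $\Gamma$ and $X$ has genus one.*

*(b) For a generic lattice, the monodromy group of $\varpi$, which is the Galois group of $W$ over $\mathbb C(X)$, is the wreath product $S_{d/|K|}\wr K$.*

For the Lamé equation the group is therefore $S_{l_0(l_0+1)/2}$. In particular, for $l_0\ge3$ and a generic lattice, the covering cannot be inverted by radicals.

**Sources of ideas.** The regularity of $\kappa+\zeta(\alpha)$, used in Lemma 1 and Theorem 4(a), is the tangency property of [K, TV]. The matrices $M_i$ are in the spirit of the determinant formulas for Schlesinger transformations [JM]. The parity conditions behind Theorem 3 come from [DG] and were used to describe Bloch varieties in [CEO]. When all $l_i\le1$, $W$ is Krichever's Calogero–Moser determinant.

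## 2. Preliminaries

We use the following known facts.

**(F1)** We have $Q=H_0H_1H_2H_3$ [T5, §6]. Equation (1) has a nonzero solution with multipliers $\pm1$ exactly when $Q(E)=0$. The function $\psi=\sqrt\Xi\exp\int\sqrt{-Q}\,dx/\Xi$ solves (1), and $\psi(x),\psi(-x)$ are independent when $Q(E)\ne0$ [T4, §§2, 4].

**(F2)** [T4, §§2–5] Put $\vartheta=\kappa+\zeta(\alpha)$, so that the multipliers of $\psi$ are $\exp(2\omega_k\vartheta-2\eta_k\alpha)$. The pair $(\alpha,\vartheta)$ is defined modulo the lattice generated by the vectors $(2\omega_k,2\eta_k)$. It is odd under the hyperelliptic involution, and
$$d\alpha=-\frac{a\,dE}{2\sqrt{-Q}},\qquad d\vartheta=-\frac{c\,dE}{2\sqrt{-Q}}.\tag{6}$$
Over a zero of $H_i$ we have $(\alpha,\vartheta)\equiv(\omega_i,\eta_i)$. At infinity, $\alpha\sim d/\sqrt{-E}$ and $\vartheta\sim\sqrt{-E}$.

The multipliers are eigenvalues of unimodular matrices that are entire in $E$. Hence $\alpha$ and $\vartheta$ are locally holomorphic on all of $\Gamma\setminus\{\infty\}$, even when $Q$ has multiple zeros.

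By (F2) we can write, in lowest terms and with $D_0,\dots,D_3$ monic,
$$\wp(\alpha)-e_k=-\frac{D_k(E)}{d^2D_0(E)}.$$
Thus $D_i(E)=0$ exactly when $\alpha\equiv\omega_i$.

**Lemma 1.** *For every lattice, $\kappa=\dfrac{\sqrt{-Q}}{a}\cdot\dfrac{D_0'}{D_0}$ and $\deg D_0=d-1$.*

*Proof.* Consider the differential $\kappa\,d\alpha+\frac12d\log D_0$ on $\Gamma$. Take a finite point where a branch of $\alpha$ vanishes to order $r$. There $\kappa\,d\alpha=-d\alpha/\alpha+{}$holomorphic, and $D_0$ vanishes to order $2r$, so the poles cancel.

The only other possible pole is a simple one at $\infty$, which the residue theorem excludes. The differential is therefore holomorphic. It is invariant under the hyperelliptic involution, so it is zero. This gives the formula for $\kappa$.

At infinity $\kappa\,d\alpha\sim-(d-1)\,dE/(2E)$, which gives the degree. ∎

**Lemma 2.** *The coefficients of $Q,a,c$ are polynomials in $e_1,e_2,e_3$. Those of the $D_i$ are rational functions of $e_1,e_2,e_3$, regular at every lattice. All are homogeneous and defined over $\mathbb Q$.*

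*Proof.* For $Q$ use (F1). Comparing powers of $E$ in (2) expresses the coefficients of $\Xi$ successively as differential polynomials in $V$ and the coefficients of $Q$. The polynomials $a,c$ are read off from the Laurent expansions of $\Xi$ at the half-periods.

By (6), the expansion of $\wp(\alpha)$ at $E=\infty$ has polynomial coefficients. By Lemma 1 its reduced denominator always has degree $d-1$. Kronecker's theorem then says that the Hankel system of size $d-1$ determining $D_0$ is nonsingular. Apply Cramer's rule. Homogeneity follows by rescaling $\Lambda$. ∎

Consequently, a resultant or discriminant of these polynomials that is nonzero for one lattice is nonzero for generic lattices.

## 3. Degeneration of the covering

**Proposition 3.** *There are lattices for which:*

* *(a) $Q$ has simple zeros;*
* *(b) $a$ has simple zeros, and over them $2\alpha\notin\Lambda$ and $\kappa\ne0$;*
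* *(c) all zeros of $\kappa$ on $\Gamma$ are simple.*

### 3.1 Normalization

Translations of $x$ by half-periods and changes of basis of $\Lambda$ permute the $l_i$ arbitrarily. They do not change $Q,a,c,\varpi,\kappa$ [T4, §6.2]. So we may assume one of:

* (I) $l_0\ne l_1$ and $l_2\ne l_3$;
* (II) $l_0\ne l_1=l_2=l_3$;
* (III) $l_0=l_1=l_2=l_3$.

Put
$$\mu_0=l_0+l_1+1,\quad\mu_1=|l_0-l_1|,\quad\mu_2=l_2+l_3+1,\quad\mu_3=|l_2-l_3|.$$
Two of these are even and two are odd. For $n\ge1$, let $m_n\in\{0,1,2\}$ be the number of $j$ for which $\mu_j-n$ is positive and odd. Let $S=\{n:m_n>0\}$. Then
$$\sum_n nm_n=\sum_j\lfloor\mu_j^2/4\rfloor=d.\tag{7}$$
We have $m_1=2$ in case (I) and $m_1=1$ in case (II). In case (III), $S=\{2,4,\dots,2l_0\}$ and $m_n=2$ on $S$.

Take $2\omega_1=\pi i$, $p=e^{\pi i\tau}$ and $q=p^2$. We prove Proposition 3 for all small $p\ne0$. The $e_k$ and $\eta_1$ are holomorphic at $p=0$, and hence so are the coefficients of $Q,a,c$.

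With $w=e^{2x}$, put $Z(w)=\zeta(x)-\eta_1x/\omega_1$ and $P(w)=\wp(x)+\eta_1/\omega_1$. Write $w=q^{-j}u$ with $|q|<|u|\le1$, and put $v=q/u$. The standard expansions read
$$\begin{aligned}Z(w)&=2j-1-2\sum_{k\ge0}\Big(\frac{q^ku}{1-q^ku}-\frac{q^kv}{1-q^kv}\Big),\\ P(w)&=4\sum_{k\ge0}\Big(\frac{q^ku}{(1-q^ku)^2}+\frac{q^kv}{(1-q^kv)^2}\Big).\end{aligned}\tag{8}$$

Put $R=e^{2\alpha}$ and $\nu=\vartheta-\eta_1\alpha/\omega_1$. Then
$$\kappa=\nu-Z(R),\qquad d\kappa=d\nu+P(R)\,d\alpha .\tag{9}$$
By Legendre's relation, the multipliers of $\psi$ are $e^{\pi i\nu}$ and $p^\nu R$. The pair $(\alpha,\nu)$ is defined modulo $(\pi i,0)$ and $(\pi i\tau,-2)$. By (F2),
$$\nu\in\mathbb Z\quad\text{and}\quad R=\pm p^{-\nu}\qquad\text{over every zero of }Q.\tag{10}$$

### 3.2 The zeros of $Q$

Use the basis $\wp_1^{\beta_1}\wp_2^{\beta_2}\wp_3^{\beta_3}(\wp-e_2)^r$ of $\mathcal F_\beta$. At $p=0$ it becomes $\coth^{\beta_1}x\,\sinh^{-n}x$, where
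$$n=1-s',\,3-s',\,\dots,\,s-1,\qquad s=1-\beta_0-\beta_1,\quad s'=1-\beta_2-\beta_3 .$$
Letting $\operatorname{Re}x\to+\infty$ shows that the limit operator is triangular in this basis, with diagonal entries $2d/3-n^2$.

Here $s\in\{\pm\mu_0,\pm\mu_1\}$, $s'\in\{\pm\mu_2,\pm\mu_3\}$, and $s+s'$ is even and nonnegative. Let $\mu\ge\mu'$ be the two $\mu_j$ of a given parity. They correspond to two of the four $\beta^{(i)}$, namely those with $\{s,s'\}=\{\mu,\pm\mu'\}$. Up to sign, the two lists of values of $n$ are
$$1-\mu',\,3-\mu',\,\dots,\,\mu-1\qquad\text{and}\qquad \mu'+1,\,\mu'+3,\,\dots,\,\mu-1 .$$

Hence at $p=0$ the polynomial $Q$ has a simple zero at $2d/3$, a double zero at $2d/3-n^2$ for each $n\in S$, and no other zeros. In particular $g=|S|$. Also, *if $m_n=2$, both zeros near $2d/3-n^2$ belong to the same $H_i$.*

Let $E_*(p)$ be the zero near $2d/3$, and put $Y=E_*-E$. Then
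$$-Q=Y\prod_{n\in S}s_n^2,\qquad s_n^2=(Y-b_n)^2-4\delta_n^2,$$
where $b_n$ and $\delta_n^2$ are holomorphic in $p$, with $b_n\to n^2$ and $\delta_n\to0$.

### 3.3 The main part and the necks

Fix a small $\epsilon>0$. For small $p$, the substitution $Y=y^2$, $\sqrt{-Q}=(-1)^gy\prod s_n$, with $s_n\approx Y-n^2$, identifies
$$\Omega=\{y\in\mathbb P^1:|y^2-n^2|>\epsilon\text{ for all }n\in S\}$$
with an open part of $\Gamma$. On it, $d\alpha$ and $d\nu$ depend holomorphically on $p$, including $p=0$.

Their periods around the holes of $\Omega$ stay bounded as $p\to0$, so they lie in $\mathbb Z(\pi i,0)$. Thus $R$ and $\nu$ are single-valued on $\Omega$. We fix their branches by $\alpha(\infty)=0$, which makes $\nu$ odd in $y$.

At $p=0$, both $d\nu$ and $d\log R$ have at most simple poles at the points $\pm n$. The residues are zero for $d\nu$ and integers for $d\log R$. So the limits of $\nu$ and $R$ are
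$$y\qquad\text{and}\qquad R_0(y)=\prod_{n\in S}\Big(\frac{y+n}{y-n}\Big)^{k_n},\qquad k_n\in\mathbb Z .$$
Since $\alpha\sim d/y$ at infinity, $\sum nk_n=d$.

**Lemma 4.** *We have $k_n=m_n$. For small $p\neq0$ we have $\delta_n\ne0$ and $|\delta_n|\asymp|p|^{n/m_n}$.*

*Proof.* Fix $n$ and a small $r>\epsilon$, and write $\delta=\delta_n$. Suppose first that $\delta\ne0$. The substitution
$$Y=b_n+t+\delta^2/t,\qquad s_n=t-\delta^2/t,\qquad y\approx n$$
identifies the annulus $A_n=\{|\delta|^2/r\le|t|\le r\}$ with a part of $\Gamma$. The involution is $t\mapsto\delta^2/t$, with fixed points $\pm\delta$, and $dY/s_n=dt/t$.

So $d\log R$ and $d\nu$ have the form $G(Y)\,dt/t$, where $G$ is holomorphic on a fixed disc about $n^2$ and bounded uniformly in $p$. The Laurent series of $G(Y(t))$ is invariant under the involution. Integrating it, with the branches inherited from $\Omega$ along $|t|=r$, gives
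$$R=C\,t^{-k_n}e^{h(t)-h(\delta^2/t)},\qquad \nu=C'+\tilde h(t)-\tilde h(\delta^2/t).\tag{11}$$
Here $h,\tilde h$ are holomorphic on $|t|\le r$ and vanish at $0$. By Cauchy's estimates on $|t|=2r$, they and their derivatives are bounded uniformly in $p$.

Taking the means of $\log|R|$ and $\nu$ over $|t|=r$ shows that $|C|\asymp1$ and $C'\to n$. Applying (10) at $t=\pm\delta$ gives $C'=n$ and $|C\delta^{-k_n}|=|p|^{-n}$. Hence $k_n\ge1$ and $|\delta|\asymp|p|^{n/k_n}$.

If instead $\delta=0$, then $t$ is a coordinate on a disc of $\Gamma$ centred over a zero of $Q$. Formula (11) and the estimates on $C,C'$ still hold. Since $R$ is finite and nonzero at the centre, $k_n=0$. Then (10) gives $|C|=|p|^{-n}$, which is impossible for small $p$.

Finally suppose $m_n=2$. The points $t=\pm\delta$ belong to the same $H_i$ and have the same value of $\nu$. So they have the same value of $R$, and $k_n$ is even. Thus $k_n\ge m_n$ for every $n\in S$, and (7) forces equality. ∎

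This proves Proposition 3(a).

### 3.4 Proof of Proposition 3(b)

We have
$$\frac{R_0'}{R_0}=-\sum_{n\in S}\frac{2nm_n}{y^2-n^2}.\tag{12}$$
This function has one simple zero between each two consecutive elements of $S$. Call these zeros $y_1<\dots<y_{g-1}$. By (6), the $g-1$ zeros of $a$ tend to the points $Y=y_j^2$, so they are simple.

We have $1<|R_0(y_j)|<\infty$, whereas $2\alpha\in\Lambda$ means $R\in\pm p^{\mathbb Z}$. So $2\alpha\notin\Lambda$ over the zeros of $a$.

By (8) and (9), $\kappa$ converges on $\Omega$, as a map to $\mathbb P^1$, to
$$\kappa_0=y-\frac{R_0+1}{R_0-1}.$$
At infinity this uses the uniform estimate $\kappa=(1-1/d)y+O(1/y)$. The next lemma completes the proof of (b).

**Lemma 5.** *The zeros of $\kappa_0$ are simple and differ from the points $\pm y_j$.*

*Proof.* The function $\kappa_0R_0'/R_0$ is odd, vanishes at infinity, and has only simple poles. At $y=\pm n$ its residue is $-(n-1)m_n$. Its other poles are the finite solutions of $R_0=1$. These lie on the imaginary axis, are simple by (12), and have residue $-2$. Hence
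$$\kappa_0\frac{R_0'}{R_0}=-y\sum_k\frac{\lambda_k}{y^2-Y_k},\qquad \lambda_k>0,\quad Y_k\in\mathbb R .$$
As a function of $y^2$, the sum has zeros interlacing its poles, so these zeros are simple. Therefore $\kappa_0(\pm y_j)\ne0$, and the zeros of $\kappa_0$ outside $\{0\}\cup\pm S$ are simple.

Since $\kappa_0(n)=n-1$, it remains to treat $y=0$, and $y=1$ when $1\in S$. In case (III), $1\notin S$ and $R_0(0)=1$, so there is nothing to check. In cases (I) and (II), we use $m_1\ge1$ and $d\ge2$:

* If $\kappa_0(0)=0$, then $R_0(0)=-1$ and $\kappa_0'(0)=1-\sum m_n/n<0$.
* We have $\kappa_0'(1)=1-1/B(1)$, where $B=R_0\cdot\frac{y-1}{y+1}$ is a nonempty product of factors $\frac{y+n}{y-n}$. Since $1<|B(1)|\le\infty$, this derivative is nonzero. ∎

### 3.5 Proof of Proposition 3(c)

Suppose $\kappa$ has a multiple zero for a sequence $p\to0$. By Lemma 5 and Hurwitz's theorem, we may assume that $Y\to n^2$ at these zeros, for some $n\in S$. The zeros then lie in $A_n$. After applying the involution, we may assume $|\delta|\le|t|\to0$. Put $m=m_n$.

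*The case $n=1$.* Shrink $r$ and $\epsilon$ if necessary. By (11), on $|\delta|\le|t|\le r$ we have $2\le|R|=O(1/|p|)$. So $R\notin q^{\mathbb Z}$, and $\kappa$ has no pole in $A_1$.

The boundary circles of $A_1$ are small loops around $y=\pm1$, which are simple zeros of $\kappa_0$. By the argument principle, $\kappa$ has exactly two zeros in $A_1$, counted with multiplicity. Being odd, it vanishes at both $t=\delta$ and $t=-\delta$. So these zeros are simple, a contradiction.

*The case $n\ge2$.* By (11),
$$\nu=n+O(t),\qquad t\,\frac{d\nu}{dt}=O(t),\qquad t\,\frac{d\alpha}{dt}\to-\frac m2.$$
At a multiple zero, (9) therefore gives
$$Z(R)=n+O(t),\qquad P(R)=O(t).$$
Apply (8) with $w=R$. Since $uv\to0$ and $P(R)\to0$, both $u$ and $v$ tend to $0$. Hence $n=2j-1$, and so $n\ge3$.

It also follows that $u-v$ and $u+v$ are both $O(t)+o(|u|+|v|)$. Thus $v=O(t)$. But $v=p^{1-n}/R$, so
$$|v/t|\asymp|p|^{1-n}|t|^{m-1}\ge|p|^{1-n}|\delta|^{m-1}\asymp|p|^{1-n/m}\to\infty,$$
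because $n\ge3>m$. This contradiction proves Proposition 3. ∎

## 4. Proofs of Theorems 1 and 2

### 4.1 The kernel of $M_i$

Fix $i$ and keep the notation of §1.3. The group of maps $\gamma:x\mapsto\pm x+\omega$, $\omega\in\Lambda$, acts on $\phi$ by a character $\chi$. The reflection about $\omega_j$ acts by $(-1)^{n_j}$, and translation by $2\omega_k$ acts by $\exp(2\eta_k\omega_i-2\omega_k\eta_i)$. The elements of $\mathcal F_{\beta^{(i)}}$ also transform by $\chi$.

The operators indexing the columns of $M_i$ form a basis of
$$\mathcal D=\{u\partial_x+v:\ u\in\mathcal F_{1-n},\ v\in\mathcal F_{-n}\}.$$
Equivalently, $\mathcal D$ consists of the operators $L=u\partial_x+v$ with meromorphic coefficients such that:

* $(Lf)\circ\gamma=\chi(\gamma)L(f\circ\gamma)$ for all $\gamma$;
* $u$ and $v$ have poles only at half-periods, of orders at most $n_j-1$ and $n_j$ at $\omega_j$.

Let $\mathcal A=\mathbb C[E]/(E-E_0)^m$. Let $\mathcal S$ be the module of $\mathcal A$-valued solutions of (1). It is free of rank two, and its elements are meromorphic in $x$.

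**Lemma 6.** *The kernel of $M_i$ on $\mathcal A^N$ is isomorphic to the module of $\mathcal A$-linear maps $\ell$ from $\mathcal S$ to entire $\mathcal A$-valued functions such that $(\ell f)\circ\gamma=\chi(\gamma)\,\ell(f\circ\gamma)$ for all $\gamma$.*

*Proof.* Let $L\in\mathcal D\otimes\mathcal A$. The rows of $M_i$ list exactly the polar coefficients of the functions $Lf_j$. The second Frobenius solution at $\omega_j$ is $O(t^{l_j+1})$, and $L$ always sends it to a holomorphic function. So $L$ lies in the kernel if and only if $L\mathcal S$ consists of entire functions.

Conversely, let $\ell$ be given. Take a basis $f,h$ of $\mathcal S$ with $fh'-f'h=1$. The unique operator $u\partial_x+v$ inducing $\ell$ has
$$u=f\,\ell h-h\,\ell f,\qquad v=h'\,\ell f-f'\,\ell h .$$
By uniqueness it is $\chi$-equivariant. The poles of $u,v$ at $\omega_j$ have orders at most $l_j$ and $l_j+1$. Parity about $\omega_j$ sharpens these bounds to $n_j-1$ and $n_j$. ∎

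### 4.2 The zeros of $\det M_i$

Call a lattice *good* if $Q$ is squarefree and $a$ is coprime to $D_0D_1D_2D_3$. Then $a$ is also coprime to $Q$. By Proposition 3 and Lemma 2, generic lattices are good.

**Case 1: $Q(E_0)\ne0$.** The module $\mathcal S$ has the basis $\psi(x),\psi(-x)$. So $\ell$ is determined by $\ell\psi$, which can be any entire function with multipliers
$$\exp\big(2\omega_k(\vartheta-\eta_i)-2\eta_k\varepsilon\big),\qquad\varepsilon=\alpha-\omega_i\in\mathcal A .$$
After multiplication by an exponential, the multipliers for $2\omega_1,2\omega_3$ become $1$ and $e^{\pi i\varepsilon/\omega_1}$. The condition on the Fourier coefficients $c_k$ is then
$$(e^{2\pi ik\tau}-e^{\pi i\varepsilon/\omega_1})\,c_k=0\qquad(k\in\mathbb Z).$$

If $\alpha(E_0)\not\equiv\omega_i$, the kernel is zero. This holds for every lattice, so $\det M_i$ is never the zero polynomial.

If $\alpha(E_0)\equiv\omega_i$, choose the branch with $\varepsilon(E_0)=0$. The kernel is the annihilator of $\varepsilon$ in $\mathcal A$. On a good lattice $\varepsilon$ has a simple zero, so the kernel has dimension one for every $m$. By the Smith normal form, $E_0$ is a simple zero of $\det M_i$.

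**Case 2: $H_j(E_0)=0$ with $j\ne i$.** Take $m=1$. The only eigencharacter of $\Lambda$ on $\mathcal S$ has values $\pm1$ and differs from $\chi|_\Lambda$. If $\ell\neq0$, its image would contain a nonzero entire function with multipliers $\pm1$, not both equal to $1$. This contradicts Liouville's theorem. So $\det M_i(E_0)\ne0$.

**Case 3: $H_i(E_0)=0$, on a good lattice.** Take $m=1$. The solution $f=\sqrt{\Xi(x,E_0)}$ is even or odd. Let $h$ be the solution of opposite parity with $fh'-f'h=1$. Then
$$h(x+2\omega_k)=\chi(2\omega_k)\big(h(x)+\rho_kf(x)\big),\qquad \rho_k=\int_x^{x+2\omega_k}\frac{dx}{\Xi(x,E_0)} .$$
By (F1), the multiplier of $\psi$ for $E$ near $E_0$ is $\pm\exp\big(\sqrt{-Q}\int_x^{x+2\omega_k} dx/\Xi\big)$. Differentiate its logarithm with respect to the local coordinate $\sqrt{-Q}$ and use (6). This gives
$$\rho_k=\frac{2\omega_kc(E_0)-2\eta_ka(E_0)}{Q'(E_0)} .$$
Since $a(E_0)\ne0$, Legendre's relation shows that $(\rho_1,\rho_3)$ and $(\omega_1,\omega_3)$ are linearly independent.

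In particular, $f$ is the only solution with multipliers $\pm1$, up to scale. So $f\in\mathcal F_{\beta^{(i)}}$, and $f$ transforms by $\chi$. Hence $\ell f$ is entire and elliptic, and equals a constant $C$.

The function $\ell h$ is entire and odd, and increases by $C\rho_k$ under translation by $2\omega_k$. So $\ell h=C'x$, with $2\omega_kC'=C\rho_k$ for $k=1,3$. This forces $C=C'=0$, and $\det M_i(E_0)\ne0$.

### 4.3 Proof of Theorem 1

Let the lattice be good. By §4.2, the zeros of $T_i$ are simple, and they are exactly the $E$ with $Q(E)\ne0$ and $\alpha\equiv\omega_i$.

The map $\varpi$ is unramified over $\omega_i$, so $D_i$ has only double zeros as a function on $\Gamma$. As a polynomial in $E$, it therefore has simple zeros at the zeros of $H_i$ and double zeros at those of $T_i$. Thus $D_i=H_iT_i^2$.

Equivalently, $H_i(\det M_i)^2=C_iD_i$, where $C_i$ is the coefficient of $E^{\deg D_i}$ on the left. By Lemma 2 and continuity, this identity holds on every lattice. Since $\det M_i$ is never the zero polynomial, $C_i$ never vanishes. So $D_i=H_iT_i^2$ on every lattice, which proves (3).

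Lemma 1 now gives (4), with $\Theta$ the rational function (5). On a good lattice, $\kappa$ is finite over the zeros of $a$, and $QD_0$ is nonzero there. So $a$ divides $H_0'T_0+2H_0T_0'$. By continuity this holds on every lattice.

The leading coefficient of $H_0'T_0+2H_0T_0'$ is $\deg D_0=d-1$, and that of $a$ is $d$. So $\Theta$ is monic of the stated degree. ∎

### 4.4 Proof of Theorem 2

Take a lattice as in Proposition 3. By parts (a), (b) and §4.2, the polynomial $aQT_0T_1T_2T_3$ is squarefree. We examine $\Theta$ through (4).

* Over the zeros of $H_0T_0$ the function $\kappa$ has poles, so $\Theta\ne0$ there.
* By part (c), $\Theta$ is coprime to $H_1H_2H_3$ and has simple zeros.
* By part (b), $\Theta$ is coprime to $a$.
* At a common zero of $\Theta$ and $T_k$, $k\ge1$, we would have $\alpha\equiv\omega_k$ and $\kappa=0$. The multipliers would be $\pm1$, so $Q=0$, a contradiction.

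Hence the discriminant of the whole product is nonzero for this lattice. By Lemma 2, $T_i^2=D_i/H_i$ and (5), this discriminant is a homogeneous rational function of the $e_k$ over $\mathbb Q$. So it is generically nonzero.

Takemura obtains $Ht^{(i)}$ by eliminating all unknowns except $E$ from the equations for a normalized Floquet solution with $\alpha\equiv\omega_i$ and $Q\ne0$. He obtains $H\theta$ likewise from the conditions $\kappa=0$ and $2\alpha\notin\Lambda$ [T4, §5]. As in his tables, the $e_k$ are treated as generic parameters. The zero sets are therefore those of $T_i$ and $\Theta$.

Elimination creates no multiplicities. Indeed, a solution of his equations over a local Artin algebra is a Floquet solution with $Q(E)$ a unit. It is therefore a multiple of $\psi(\pm x)$. So $\alpha(E)\equiv\omega_i$, respectively $\kappa(E)=0$, holds in that algebra. Hence $T_i(E)=0$, respectively $\Theta(E)=0$, holds there too. Thus $Ht^{(i)}=T_i$ and $H\theta=\Theta$. ∎

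## 5. Proof of Theorem 3

For $i\ne j$, the number $F_{ij}^{(m)}(0)$ is $e^{z(\omega_i-\omega_j)}$ times a polynomial in $z$ of degree at most $m$. The exponential factors cancel in the determinant. For $i=j$ it is a polynomial with leading term $z^{m+1}/(m+1)$.

Remove the exponentials, divide row $(i,r)$ by $z^{r+1}$ and column $(j,s)$ by $z^s$, and let $z\to\infty$. The matrix tends to $(\delta_{ij}/(r+s+1))$, whose diagonal blocks are nonsingular Cauchy matrices. So $W$ is a monic polynomial in $z$ of degree $\sum_J(2r+1)=d$.

Now take a point of $\Gamma$ with $\alpha\notin\Lambda$, and put $z=\kappa$. Near $\omega_i$, the solution $\psi$ is a multiple of $f_i$ plus $O(t^{l_i+1})$. So its polar part involves only powers $t^{-s-1}$ with $(i,s)\in J$. For the same reason, its coefficient of $t^r$ vanishes whenever $(i,r)\in J$.

The function $F$ has the same multipliers as $\psi$, and no nonzero entire function has these multipliers. Subtracting polar parts gives
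$$\psi(x)=\sum_{(j,s)\in J}b_{js}\,F^{(s)}(x-\omega_j),\qquad (b_{js})\ne0 .$$
The vanishing of the coefficients of $t^r$ reads $\sum_{j,s}F_{ij}^{(r+s)}(0)\,b_{js}=0$. Hence $W(\kappa,\alpha)=0$.

By [CKL2, §2], $\kappa$ takes $d$ distinct values on a general fibre of $\varpi$. So $W$ is its minimal polynomial. The generator $\mathbf z$ used in [CKL2] is $-\kappa$, which gives the formula for $Z^{\mathbf l}_{r,s}$. ∎

For example, $\mathbf l=(2,0,0,0)$ gives $W=z^3-3\wp(\alpha)z+\wp'(\alpha)$, and $\mathbf l=(1,1,0,0)$ gives $W=z^2-\wp(\alpha)+e_1$. Both agree with [CL].

## 6. Proof of Theorem 4

### 6.1 Intermediate curves

Suppose $\varpi$ factors through a map $\varpi_1:\Gamma\to\Gamma'$ of degree $b\ge2$. Put
$$\Phi=b\kappa-\varpi_1^*\operatorname{Tr}_{\varpi_1}\kappa .$$
Locally on $\Gamma'$ we can choose a branch of $\alpha$, and then $\Phi=b\vartheta-\varpi_1^*\operatorname{Tr}_{\varpi_1}\vartheta$.

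The only pole of $\vartheta$ is the simple pole at $\infty$, where $\varpi_1$ is unramified. So the polar divisor of $\Phi$ is bounded by $\varpi_1^*(\varpi_1(\infty))$, and $\deg\Phi\le b$.

At $\infty$, the principal part of $\Phi$ is $b-1$ times that of $\vartheta$. Thus $\Phi$ has a simple pole there, so it is not a function of $E$. Hence $\mathbb C(\Gamma)=\mathbb C(E,\Phi)$.

Castelnuovo's inequality now gives $\operatorname{genus}\Gamma\le b-1$. The Riemann–Hurwitz formula gives $\operatorname{genus}\Gamma-1\ge b(\operatorname{genus}\Gamma'-1)$. So $\Gamma'$ has genus one, which proves (a).

For (b), note that outside finitely many algebraic values of the modulus the coverings form a topologically locally trivial family. It therefore suffices to treat small $p$, in the setting of §3.

### 6.2 A transposition

**Lemma 7.** *If $g\ge2$ and $p\ne0$ is small, the monodromy group contains a transposition.*

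*Proof.* The critical points of $\varpi$ are simple and lie near the points $\pm y_j$. We show that the one near $y_1$ shares its critical value with no other.

At the critical points, $R$ stays away from $0$ and $\infty$. So two critical values agree in $X$ only if the values of $R$ agree. We have $|R|>1$ near $y_1$ and $|R|<1$ near each $-y_j$. It remains to compare $y_1$ with $y_j$ for $j\ge2$.

Near $y_j$, use $(\nu,p)$ as coordinates. The universal law of Chen and Lin [CL] says that the wedge product of the logarithmic differentials of the two multipliers is a constant multiple of $dE\wedge d\tau$. In our notation,
$$d\nu\wedge d(\pi i\tau\nu+\log R)=C\,dE\wedge d\tau .$$
Letting $p\to0$ gives $C=-\pi i/2$. Hence
$$p\,\partial_p\log R=\tfrac12\,\partial_\nu(\tilde Y-\nu^2),\qquad \tilde Y:=-E-2d\,\eta_1/\omega_1 .\tag{13}$$

We compute the first nonzero term of $\tilde Y-\nu^2$. By analytic continuation we may assume $\nu\notin\mathbb Z$. Put $\gamma_i=l_i(l_i+1)$, $\mathsf a_k=\gamma_0+(-1)^k\gamma_1$ and $\mathsf b_k=\gamma_3+(-1)^k\gamma_2$. On $|p|<|w|<1$, equation (1) becomes
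$$f''=(\tilde Y+U^++U^-)f,\qquad U^\pm=\sum_{k\ge1}U_{\pm k}w^{\pm k},$$
where, by (8),
$$U_k=4k\,\frac{\mathsf a_k+p^k\mathsf b_k}{1-q^k},\qquad U_{-k}=4kp^k\,\frac{\mathsf b_k+p^k\mathsf a_k}{1-q^k}.$$

The equation $f''=(\nu^2+U^+)f$ has solutions $f_\pm=e^{\pm\nu x}(1+O(w))$. Their product $h=1+h_1w+h_2w^2+\cdots$ satisfies $h'''=4(\nu^2+U^+)h'+2(U^+)'h$. Therefore
$$h_1=\frac{U_1}{2(1-\nu^2)},\qquad h_2=\frac{2U_2+3U_1h_1}{4(4-\nu^2)} .$$

Normalize $\psi=f_++O(p)$ on $|w|=\frac12$. Integrating $\psi''f_--\psi f_-''$ around this circle gives $\oint(\tilde Y-\nu^2+U^-)\psi f_-\,dx=0$. So the leading term of $\tilde Y-\nu^2$ is that of $-\sum_kU_{-k}h_k$.

In case (I) we have $\mathsf a_1\mathsf b_1\ne0$, and
$$\tilde Y-\nu^2=\frac{8\mathsf a_1\mathsf b_1\,p}{\nu^2-1}+O(p^2).$$
In cases (II) and (III) we have
$$\mathsf b_1=0,\quad 2\mathsf b_2=\mu_2^2-1,\quad \mathsf a_1^2=\mu_0^2\mu_1^2,\quad 2\mathsf a_2=\mu_0^2+\mu_1^2-1,$$
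and
$$\tilde Y-\nu^2=8p^2\left(\frac{\mu_0^2\mu_1^2\mu_2^2}{\nu^2-1}-\frac{(\mu_0^2-1)(\mu_1^2-1)(\mu_2^2-1)}{\nu^2-4}\right)+O(p^3).$$

By (13), $\log R=\log R_0(\nu)+C_1p^k\varphi(\nu)+O(p^{k+1})$, with $C_1\ne0$ and $k\in\{1,2\}$. In the three cases, $\varphi(\nu)$ is
$$\text{(I)}\ \ \frac{\nu}{(\nu^2-1)^2},\qquad \text{(II)}\ \ \frac{\nu}{(\nu^2-1)^2}-\frac{\rho\,\nu}{(\nu^2-4)^2},\qquad \text{(III)}\ \ \frac{\nu}{(\nu^2-4)^2},$$
where in case (II) $\rho=\prod_{j=0}^2(1-\mu_j^{-2})\in[0,1)$. The critical value of $\log R$ near $y_j$ is thus
$$\log R_0(y_j)+C_1p^k\varphi(y_j)+O(p^{k+1}).$$
It suffices to show that $\varphi(y_1)>\varphi(y_j)$ for $j\ge2$.

The function $\varphi$ is strictly decreasing on $(\min S,\infty)$, except in case (II) with $\rho>0$. In that case $\mu_0,\mu_1,\mu_2\ge2$, so $m_1=1$ and $m_2=2$. Then (12) gives $1/(y_1^2-1)\ge4/(4-y_1^2)$, that is, $1<y_1^2\le\frac85$. Hence
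$$\varphi(y_1)>\tfrac{25}9-\tfrac{25}{144}>2.$$
For $j\ge2$ we have $y_j>2$, and so $\varphi(y_j)<\frac29$. ∎

### 6.3 The group

Let $\Lambda_\alpha\subset\Lambda$ be the period lattice of $d\alpha$. We claim that $\Lambda/\Lambda_\alpha\cong K$.

The circle around the neck $A_n$ gives the period $m_n\pi i$. A path from $\infty$ to $t=\delta_n$, closed up by its image under the involution, gives a period in $-n\pi i\tau+\pi i\mathbb Z$. So the index of $\Lambda_\alpha$ is at most $\gcd_{n\in S}(m_n)\cdot\gcd S$. This product is:

* $4$ in case (III);
* $2$ in case (I) when $\{l_0,l_1\}=\{l_2,l_3\}$;
* $1$ otherwise.

In each case it equals $|K|$.

Conversely, suppose $\omega_k\in K$ with $k\ge1$. Where $Q\ne0$, the solution $\psi$ is an eigenfunction of translation by $\omega_k$. So $\exp(2\omega_k\vartheta-2\eta_k\alpha)$ has a single-valued square root. By Legendre's relation this means $\Lambda_\alpha\subset2\omega_k\mathbb Z+2\Lambda$. Together with the bound on the index, this proves the claim.

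If $g=1$, then $\varpi$ is an isogeny with group $\Lambda/\Lambda_\alpha$, and (b) follows.

Let $g\ge2$. Call two sheets equivalent if they are equal or if their transposition lies in the monodromy group $G$. By Lemma 7 and transitivity, the classes are blocks of a common size $b\ge2$. The group $G$ contains the product of the full symmetric groups of the blocks.

The blocks define a factorization $\Gamma\to\Gamma'\to X$. By (a), $\Gamma'=\mathbb C/\Lambda'$ with $\Lambda_\alpha\subset\Lambda'\subset\Lambda$. The covering $\Gamma\to\Gamma'$ is ramified and has the primitive monodromy group $S_b$. So it factors through no nontrivial isogeny, and $\Lambda'=\Lambda_\alpha$.

Thus $G$ permutes the blocks through the regular action of $K$, and contains every permutation that preserves each block. Hence $G=S_{d/|K|}\wr K$. ∎
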